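\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\def\a{\alpha} \def\b{\beta} \def\l{\lambda} \def\vp{\varphi}
\def\cE{{\mathcal E}} \def\cF{{\mathcal F}}
\def\cG{{\mathcal G}} \def\cH{{\mathcal H}}
\def\C{{\mathbb C}} \def\R{{\mathbb R}}
\def\wt{\widetilde} \def\no{\noindent}
\let\ge\geqslant \let\le\leqslant
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title{A short proof of the Chelkak--Korotyaev theorem on isospectral matrix potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\no We give a short self-contained proof of the Chelkak--Korotyaev parametrization of
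isospectral integrable matrix potentials on a finite interval. It needs no complex analysis
and no high-energy asymptotics.

\vskip 2pt
\no {\bf AMS Classification:} 34A55, 34B24.

\vskip 2pt
\no {\bf Keywords:} matrix Sturm--Liouville operator, isospectral set, forbidden subspace,
transformation operator.
\end{abstract}

\section{Introduction and main results}

Let $V=V^*\in L^1(0,1)$ take values in the $N\times N$ matrices, and let $H$ be the Dirichlet
operator
\begin{equation}
\label{H}
H\psi=-\psi''+V(x)\psi,\qquad \psi(0)=\psi(1)=0,
\end{equation}
in $L^2(0,1)^N$. It is self-adjoint and bounded below, and its resolvent is compact (see
\cite{W}). Write $\l_1<\l_2<\dots$ for its distinct eigenvalues, $\cH_\a$ for the eigenspaces
and $k_\a=\dim\cH_\a$. Then
\begin{equation}
\label{Complete}
L^2(0,1)^N=\bigoplus_{\a\ge1}\cH_\a .
\end{equation}
This is the only fact from spectral theory that we shall use.

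For $N=1$ the potentials with a given spectrum are classically parametrized by norming constants
(see \cite{M}, \cite{PT}). For matrix potentials, uniqueness theorems were proved by Malamud
\cite{Mal} and Yurko \cite{Yu}, and isospectral families were built by Jodeit and Levitan
\cite{JL} and Chern \cite{Ch}. Chelkak and Korotyaev \cite{CK1} determined all possible changes of
the data attached to one eigenvalue, and discovered the obstruction given by a ``forbidden''
subspace. Their theorem is one step in the characterization of spectral data in \cite{CK2}. Other
characterizations are due to Mykytyuk and Trush \cite{MT} and Bondarenko \cite{B}. Related transforms
on the half-line are studied in \cite{AW}. Our aim is to prove the theorem of \cite{CK1}, in full
generality, by a short direct argument.

Let $\vp(x,\l)$ be the $N\times N$ solution of $-\vp''+V\vp=\l\vp$ with $\vp(0,\l)=0$,
$\vp'(0,\l)=I$. Put
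$$
\vp_\a=\vp(\cdot,\l_\a),\qquad S_\a=\int_0^1\vp_\a^*(t)\vp_\a(t)\,dt>0 .
$$
We write $|\cdot|$ for the Euclidean norm of a vector and the operator norm of a matrix, and
$\|\cdot\|$ for the norm in $L^2(0,1)^N$.

\begin{definition}[{\bf Spectral data}]
Set $\cE_\a=\Ker\vp_\a(1)\subset\C^N$, and let $P_\a$ be the orthogonal projector onto $\cE_\a$.
The norming operator $g_\a=g_\a^*>0$ is the restriction of $P_\a S_\a$ to $\cE_\a$.
\end{definition}

\no {\it Remark.} In other words, $h\mapsto\vp_\a h$ is an isomorphism of $\cE_\a$ onto $\cH_\a$, and
\begin{equation}
\label{Norm}
\|\vp_\a h\|^2=h^*g_\a h,\qquad h\in\cE_\a .
\end{equation}
This quadratic form determines $g_\a$.

A tilde marks the objects attached to a second potential $\wt V$. We denote by $\Iso(V)$ the set of
all $\wt V=\wt V^*\in L^1(0,1)$ with $\wt\l_\a=\l_\a$ and $\wt k_\a=k_\a$ for every $\a$.

\begin{theorem}[{\bf Uniqueness}]
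\label{UniqThm}
If $\wt V\in\Iso(V)$ and $(\wt\cE_\a,\wt g_\a)=(\cE_\a,g_\a)$ for every $\a\ge1$, then $\wt V=V$.
\end{theorem}

The {\bf forbidden subspace} is $\cF_\a=(S_\a\cE_\a)^\perp\subset\C^N$. It has dimension $N-k_\a$.
Since $(S_\a e)^*h$ is the scalar product of $\vp_\a e$ and $\vp_\a h$, we have
\begin{equation}
\label{Forb}
\cF_\a=\{h\in\C^N:\ \vp_\a h\perp\cH_\a\},\qquad\text{and hence}\qquad \cE_\a\cap\cF_\a=\{0\}.
\end{equation}
We call a pair $(\cE,g)$ {\bf admissible} (for $V$ and $\a$) if $\cE\subset\C^N$ is a subspace with
$\dim\cE=k_\a$ and $\cE\cap\cF_\a=\{0\}$, and $g=g^*>0$ is an operator in $\cE$. The main theorem of
\cite{CK1} reads as follows.

\begin{theorem}
\label{MainThm}
Fix $V=V^*\in L^1(0,1)$ and $\a\ge1$. The map $\Phi_\a:\wt V\mapsto(\wt\cE_\a,\wt g_\a)$ takes
$$
\bigl\{\wt V\in\Iso(V):\ (\wt\cE_\b,\wt g_\b)=(\cE_\b,g_\b)\ \text{for every}\ \b\ne\a\bigr\}
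$$
bijectively onto the set of admissible pairs.
\end{theorem}

\no {\it Remark.} i) In \cite{CK1} uniqueness comes from the asymptotics of solutions, the pole structure of
$\vp^{-1}(1,\l)$ and Liouville's theorem. The spectral data of the new potential are found there by
block matrix computations, a limiting argument for degenerate blocks, and a count of the zeros of
$\det\wt\vp(1,\l)$. None of these steps is needed below.

\no ii) Our tools are classical. Transformation operators go back to Delsarte, Levitan, Povzner and
Marchenko (see \cite{M}, and \cite{AM}, \cite{MT} for matrix potentials). The proof of
Theorem~\ref{UniqThm} is Marchenko's scalar argument (see \cite[Ch.~1]{FY}), which carries over
unchanged. Formula \eqref{NewV} is the one used in \cite{CK1}, and Lemma~\ref{Darboux} is in
substance Lemma~3.6 there. It is a matrix form of the double commutation method \cite{GL}, \cite{GT}.
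The positivity argument in Lemma~\ref{QLemma} is modelled on the usual solvability proof for the
Gelfand--Levitan equation (cf.\ \cite{Ch}). We prove all of these facts here.

\no iii) The main saving comes from the inclusion $K(1)\cE_\a^\perp\subset\cE_\a$ in
Lemma~\ref{QLemma}. Together with a Wronskian identity, it shows at once that at every $\l\ne\l_\a$ no
eigenfunction is lost, none is created, and no norm changes.

The condition $\cE\cap\cF_\a=\{0\}$ is necessary because of the next statement, which is
Proposition~1.4 of \cite{CK1}. There it is derived from the isospectral transforms with the help of two
auxiliary potentials. Here it follows directly from \eqref{Complete} and \eqref{Forb}.

\begin{proposition}
\label{ForbProp}
If $\wt V\in\Iso(V)$ and $\wt\cE_\b=\cE_\b$ for every $\b\ne\a$, then $\wt\cF_\a=\cF_\a$. In
particular, $\wt\cE_\a\cap\cF_\a=\{0\}$.
\end{proposition}

Section 2 contains the proofs of Theorem~\ref{UniqThm} and Proposition~\ref{ForbProp}. Section 3
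constructs a potential for each admissible pair and completes the proof of Theorem~\ref{MainThm}.

\section{Preliminaries}

Let $\cG$ be the set of operators $I+L$ in $L^2(0,1)^N$, where
$$
(Lf)(x)=\int_0^xL(x,t)f(t)\,dt
$$
and the matrix kernel $L(x,t)$ is bounded and measurable. This set is a group. Indeed, it is closed
under products, and if $|L(x,t)|\le C$, then the kernel of $L^n$ is bounded by $C^n/(n-1)!$, so the
Neumann series gives $(I+L)^{-1}\in\cG$.

\begin{lemma}
\label{TLemma}
For any $V,\wt V\in L^1(0,1)$ there is $T\in\cG$ such that
$$
T[\vp(\cdot,\l)h]=\wt\vp(\cdot,\l)h\qquad\text{for all }\l\in\R,\ h\in\C^N .
$$
\end{lemma}

\begin{proof}
Since $\cG$ is a group, it is enough to pass from the zero potential to $V$. Put
$s(x)=\l^{-1/2}\sin(\l^{1/2}x)$, with $s(x)=x$ for $\l=0$. Iteration of the equation
$\vp(x,\l)=s(x)I+\int_0^xs(x-t)V(t)\vp(t,\l)\,dt$ gives
\begin{equation}
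\label{Series}
\vp(x,\l)=s(x)I+\sum_{n\ge1}\int_{\Delta_n} s(a_0)\cdots s(a_n)\,V(t_n)\cdots V(t_1)\,dt_1\dots dt_n ,
\end{equation}
where $\Delta_n=\{0=t_0<t_1<\dots<t_n<t_{n+1}=x\}$ and $a_j=t_{j+1}-t_j$. The product formula
$$
s(a)s(b)=\frac12\int_{|a-b|}^{a+b}s(t)\,dt,\qquad a,b\ge0,
$$
implies by induction on $n\ge1$ that, whenever $a_j\ge0$ and $a_0+\dots+a_n=x\le1$,
$$
s(a_0)\cdots s(a_n)=\int_0^xw_n(t)s(t)\,dt,\qquad 0\le w_n\le\tfrac12 ,
$$
where $w_n$ is a Borel function of $(t,a_0,\dots,a_n)$ independent of $\l$. Namely, $w_1$ is half the
indicator of $[|a_0-a_1|,a_0+a_1]$, and $w_n(t)$ is the integral of $\frac12w_{n-1}(\tau)$ over those
$\tau\in[0,x-a_n]$ for which $|\tau-a_n|\le t\le\tau+a_n$. Substitution into \eqref{Series} yields
$$
\vp(x,\l)=s(x)I+\int_0^xL(x,t)s(t)\,dt,\qquad
|L(x,t)|\le\frac12\sum_{n\ge1}\frac1{n!}\Bigl(\int_0^1|V|\Bigr)^n ,
$$
with $L$ independent of $\l$.
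\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{UniqThm}}]
By \eqref{Norm}, the operator $T$ of Lemma~\ref{TLemma} maps each $\cH_\a$ isometrically onto
$\wt\cH_\a$. By \eqref{Complete} for $H$ and $\wt H$, it is unitary, so $T^*-I=T^{-1}-I$. The kernel of
the left side vanishes for $t<x$, and that of the right side vanishes for $t>x$. Hence $T=I$ and
$\wt\vp=\vp$. Subtracting the two differential equations, we get $(\wt V-V)\psi=0$ a.e.\ for each
eigenfunction $\psi$ of $H$. Thus multiplication by the bounded function $(\wt V-V)/(1+|\wt V-V|)$
annihilates every $\cH_\a$, and \eqref{Complete} gives $\wt V=V$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{ForbProp}}]
The operator $T$ of Lemma~\ref{TLemma} is bounded and maps $\cH_\b$ onto $\wt\cH_\b$ for each
$\b\ne\a$. By \eqref{Complete}, it maps $\cH_\a^\perp$ into $\wt\cH_\a^\perp$. Since
$T[\vp_\a h]=\wt\vp_\a h$, \eqref{Forb} gives $\cF_\a\subset\wt\cF_\a$. The dimensions are equal, so
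the two subspaces coincide. The last claim is \eqref{Forb} for $\wt V$.
\end{proof}

\section{Isospectral transforms}

Fix $V$, $\a$ and an admissible pair $(\cE,g)$, and let $P$ be the orthogonal projector onto $\cE$.
The matrices $B=g^{-1}P$ and $B_\a=g_\a^{-1}P_\a$ are Hermitian and nonnegative, with ranges $\cE$ and
$\cE_\a$. By the definition of $g_\a$,
\begin{equation}
\label{BS}
B_\a S_\a e=e,\qquad e\in\cE_\a .
\end{equation}
We abbreviate $u=\vp_\a$ and set
$$
A=B-B_\a,\qquad S(x)=\int_0^xu^*u\,dt,\qquad Q(x)=I+AS(x).
$$

\begin{theorem}
\label{TransfThm}
The formulas
\begin{equation}
\label{NewV}
K=Q^{-1}A,\qquad W=uKu^*,\qquad \wt V=V-2W'
\end{equation}
define a potential $\wt V\in\Iso(V)$. Its spectral data are $(\wt\cE_\a,\wt g_\a)=(\cE,g)$ and
$(\wt\cE_\b,\wt g_\b)=(\cE_\b,g_\b)$ for $\b\ne\a$.
\end{theorem}

The proof rests on two lemmas. Admissibility is used in the first one.

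\begin{lemma}
\label{QLemma}
(i) For each $x\in[0,1]$ the matrix $Q(x)$ is invertible and $K(x)$ is Hermitian.

\no (ii) $Q(1)e=BS_\a e$ for $e\in\cE_\a$. Moreover, $Q(1)\cE_\a=\cE$ and
$K(1)\cE_\a^\perp\subset\cE_\a$.
\end{lemma}

\begin{proof}
(i) Suppose that $Q(x)h=0$. Put $r=S(x)h$ and $e=B_\a r\in\cE_\a$, so that $h=-Ar=e-Br$. Let $f=uh$ on
$[0,x]$ and $f=0$ on $(x,1]$. Then $r=\int_0^1u^*f$, and by \eqref{BS}
$$
\|f\|^2=r^*h,\qquad \int_0^1f^*ue\,dt=r^*e,\qquad \|ue\|^2=r^*B_\a S_\a e=r^*e .
$$
Therefore
$$
\|f-ue\|^2=r^*(h-e)=-r^*Br\le0 ,
$$
which forces $Br=0$ and $f=ue$. The first equality means that $r\perp\cE$. The second gives
$r=S_\a e\perp\cF_\a$. By admissibility $\cE+\cF_\a=\C^N$, so $r=0$ and $h=0$. Thus $Q(x)$ is
invertible. Finally, $QA=A+ASA=AQ^*$ gives $K=K^*$.

\no (ii) The formula for $Q(1)e$ follows from \eqref{BS}. It shows that $Q(1)\cE_\a\subset\cE$, and
equality holds by (i), since $\dim\cE=\dim\cE_\a$. If $r\perp\cE_\a$, then $Ar=Br\in\cE$, so
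$K(1)r\in Q(1)^{-1}\cE=\cE_\a$.
\end{proof}

Differentiating \eqref{NewV}, we find
\begin{equation}
\label{Deriv}
K'=-Ku^*uK,\qquad W'+W^2=u'Ku^*+uK(u')^* .
\end{equation}
In particular, $W'$ is Hermitian and absolutely continuous, so $\wt V=\wt V^*\in L^1(0,1)$.

\begin{lemma}
\label{Darboux}
For $\l\in\R$ and $h\in\C^N$ put
$$
y=\vp(\cdot,\l)h,\qquad r(x)=\int_0^xu^*y\,dt,\qquad z=y-uKr,\qquad p=y'-u'Kr .
$$
Then $z=\wt\vp(\cdot,\l)h$, and
\begin{gather}
\label{Wronsk}
(\l_\a-\l)r=u^*y'-(u')^*y=u^*p-(u')^*z,\\
\label{NormId}
\|z\|^2=\|y\|^2-[r^*Kr](1).
\end{gather}
\end{lemma}

\begin{proof}
The first two expressions in \eqref{Wronsk} vanish at $0$ and have the same derivative, so they are
equal. The case $\l=\l_\a$ gives $u^*u'=(u')^*u$, and the second equality in \eqref{Wronsk} follows.

By \eqref{Deriv} we have $(Kr)'=Ku^*z$, and hence $z'=p-Wz$. Using the equations for $y$ and $u$,
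then \eqref{Wronsk} and \eqref{Deriv}, we obtain
\begin{align*}
p'&=(V-\l)z+(\l_\a-\l)uKr-u'Ku^*z\\
&=(V-\l)z+Wp-(W'+W^2)z=(V-W'-\l)z+Wz'.
\end{align*}
So $z''=p'-W'z-Wz'=(\wt V-\l)z$. As $z(0)=0$ and $z'(0)=h$, we get $z=\wt\vp(\cdot,\l)h$. Finally,
$$
(r^*Kr)'=y^*uKr+r^*Ku^*z=y^*(y-z)+(y-z)^*z=|y|^2-|z|^2 ,
$$
which integrates to \eqref{NormId}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{TransfThm}}]
We use the notation of Lemma~\ref{Darboux}.

Let $\l\ne\l_\a$, and suppose that $y(1)=0$ or $z(1)=0$. In either case \eqref{Wronsk} shows that
$$
r(1)\in\Ran u^*(1)=\cE_\a^\perp .
$$
By Lemma~\ref{QLemma}\,(ii), $[Kr](1)\in\cE_\a=\Ker u(1)$. Hence $[uKr](1)=0$ and $[r^*Kr](1)=0$, that
is,
$$
z(1)=y(1)=0,\qquad \|z\|=\|y\| .
$$
Thus $\Ker\wt\vp(1,\l)=\Ker\vp(1,\l)$, and the quadratic forms \eqref{Norm} agree on this subspace.
So $H$ and $\wt H$ have the same eigenvalues in $\R\setminus\{\l_\a\}$, with the same multiplicities and
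spectral data.

Let $\l=\l_\a$. Now $r(x)=S(x)h$. Since $I-KS=Q^{-1}$, Lemma~\ref{Darboux} gives
$$
z(1)=u(1)e,\qquad \|z\|^2=h^*S_\a e,\qquad\text{where } e=Q(1)^{-1}h .
$$
Hence $z(1)=0$ if and only if $e\in\cE_\a$, which by Lemma~\ref{QLemma}\,(ii) means $h\in\cE$. So
$\l_\a$ is an eigenvalue of $\wt H$ of multiplicity $k_\a$, and $\wt\cE_\a=\cE$. For $h\in\cE$ the
same lemma gives $h=g^{-1}PS_\a e$. Therefore $\|z\|^2=h^*PS_\a e=h^*gh$, that is, $\wt g_\a=g$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{MainThm}}]
The values of $\Phi_\a$ are admissible by Proposition~\ref{ForbProp}. The map is injective by
Theorem~\ref{UniqThm}, and every admissible pair is attained by Theorem~\ref{TransfThm}.
\end{proof}

\end{document}
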